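\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Global well-posedness of two-species cross diffusion systems\\ without relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fully coupled system $\p_tu=\Delta[u(a(v)+\sigma(u))]$,
$\p_tv=\Delta[v(b(u)+\tau(v))]$ for large data, in any space dimension.
For concave rates with dominant cross diffusion, we prove that a bounded solution never
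loses regularity. All solutions are bounded, hence global and classical, if these rates
are bounded or are power laws with a common exponent $p<1$. Self-diffusion may vanish.
For the Shigesada--Kawasaki--Teramoto competition model ($p=1$), we prove that nonnegative
distributional solutions are unique, for arbitrary positive self- and cross diffusion
coefficients, when the ratio of the two linear diffusion rates lies in an explicit
interval around $1$.
\end{abstract}

\section{Introduction}

In the model of Shigesada, Kawasaki and Teramoto \cite{SKT}, individuals move faster in
crowded places. With a general exponent $p>0$ and no-flux boundary conditions, it reads
\begin{equation}\label{skt}
\begin{cases}
\p_tu-\Delta[u(d_1+d_{11}u^p+d_{12}v^p)]=f_1(u,v),\\
\p_tv-\Delta[v(d_2+d_{21}u^p+d_{22}v^p)]=f_2(u,v).
\end{cases}
\end{equation}
Amann's theory \cite{Am1,Am2} provides classical solutions for a short time. Entropy
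methods provide global weak solutions: see \cite{CJ,CDJ} for $p=1$, and Desvillettes,
Lepoutre and Moussa \cite{DLM} and \cite{DLMT} for $p<1$ and general concave rates.
The two main remaining questions are whether classical solutions persist and whether
weak solutions are unique.

Global regularity has mostly been obtained for triangular systems, where $d_{21}=0$
(see \cite{HNP,GMT,BDD} and the recent account in \cite{Be}). With both cross diffusions
present, the results we know of require $p=1$ and $d_1=d_2$ \cite{Kim,LW}, other equalities
between rates \cite{Le2}, strong self-diffusion \cite{Ya,LN}, or a smallness condition
\cite{DM}. Otherwise, even bounded solutions are only known to be partially regular
\cite{BRZ}. Uniqueness is known when one of the two solutions is regular \cite{CJ2}, under
special relations between the coefficients \cite{CJ1}, or when self-diffusion makes the
diffusion matrix positive definite \cite{PT,Le1}.

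These difficulties can be avoided by \emph{relaxation} \cite{BLMP}: the rates are evaluated
at $(I-\delta\Delta)^{-1}u$ and $(I-\delta\Delta)^{-1}v$. Lepoutre, Pierre and Rolland
\cite{LPR} proved that the conservative relaxed system is globally well posed, for general
rates and in any dimension. Their estimates degenerate as $\delta\to0$. Here we prove
regularity and uniqueness theorems at $\delta=0$.

Let $\Omega\subset\R^N$, $N\ge1$, be a smooth bounded connected domain. We first consider,
for $U=(u,v)$, the conservative problem
\begin{equation}\label{sys}
\begin{gathered}
\p_tU=\Delta A(U)\ \text{ in }\Omega,\qquad \p_nU=0\ \text{ on }\p\Omega,\qquad U(0)=U^0,\\
A(U)=\big(u[a(v)+\sigma(u)],\ v[b(u)+\tau(v)]\big),
\end{gathered}
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] The rates $a,b,\sigma,\tau\in C([0,\infty))\cap C^\infty((0,\infty))$ are
nonnegative, nondecreasing and concave, and $a(0),b(0)>0$.
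\item[(H2)] On $(0,\infty)$ we have $a',b'>0$, $(u\sigma(u))''<2b'(u)$ and
$(v\tau(v))''<2a'(v)$.
\end{itemize}
Without self-diffusion ($\sigma=\tau=0$), (H2) only says that $a$ and $b$ are strictly
increasing. The matrix $DA$ has positive entries on $(0,\infty)^2$, and
$\det DA\ge ab-uv\,a'b'>0$ by concavity. Its eigenvalues therefore satisfy
$0<\lambda_-<\lambda_+$. Let $U^0\in W^{1,q}(\Omega)^2$, $q>\max(N,2)$, have positive
components on $\overline\Omega$. By \cite{Am1,Am2}, (\ref{sys}) has a unique maximal positive
solution $U\in C([0,T^*);W^{1,q})$, which is smooth for $t>0$. Moreover $T^*=\infty$ if $U$
stays in a compact subset of $(0,\infty)^2$ and is bounded in $W^{1,q}$.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $U$ be this solution.
\begin{enumerate}
\item[\rm(i)] If $U$ is bounded on $[0,T^*)\times\Omega$, then $T^*=\infty$. In that case
$1/u$, $1/v$ and $\nabla U$ are bounded on $[1,\infty)\times\Omega$, and $U(t)$ converges
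exponentially in $L^\infty(\Omega)$ to the mean of $U^0$.
\item[\rm(ii)] The solution is bounded, whatever $U^0$, in each of the following cases:
\begin{enumerate}
\item[\rm(A)] the rates $a,b,\sigma,\tau$ are bounded;
\item[\rm(B)] the system is {\rm(\ref{skt})} with $f_1=f_2=0$, $0<p<1$, $d_1,d_2>0$ and
\[
0\le(1+p)d_{11}<d_{21},\qquad 0\le(1+p)d_{22}<d_{12}.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In case (A), the rates may vary by an arbitrarily large factor. In case (B), (H1) and (H2)
hold automatically. For $p>1$ and $d_{11}=d_{22}=0$, system (\ref{skt}) is not parabolic at
large densities. So, without self-diffusion, (B) covers every parabolic exponent except $p=1$.

Our second result concerns $p=1$, with the Lotka--Volterra terms
\begin{equation}\label{lv}
f_1=u(r_1-s_{11}u-s_{12}v),\qquad f_2=v(r_2-s_{21}u-s_{22}v),\qquad r_i\in\R,\ s_{ij}\ge0.
\end{equation}
Write (\ref{skt}) as $\p_tU=\Delta A(U)+f(U)$ and set $\Omega_T=(0,T)\times\Omega$. A
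\emph{distributional solution} is a nonnegative $U\in L^2(\Omega_T)^2$ such that
\[
\int_{\Omega_T}\big(U\p_t\varphi+A(U)\Delta\varphi+f(U)\varphi\big)+\int_\Omega U^0\varphi(0)=0
\]
for every smooth $\varphi$ with $\p_n\varphi=0$ and $\varphi(T)=0$. No gradient bound, upper
bound or entropy inequality is required.

\begin{theorem}\label{uniq}
Let $p=1$, let all the $d_i$ and $d_{ij}$ be positive, and assume
\begin{equation}\label{cond}
\frac{(d_1+d_2)^2}{4d_1d_2}<\Big(1+\frac{2d_{11}}{d_{21}}\Big)\Big(1+\frac{2d_{22}}{d_{12}}\Big)
\qquad\text{or}\qquad d_{12}d_{21}<64\,d_{11}d_{22}.
\end{equation}
Then, for every nonnegative $U^0\in L^\infty(\Omega)^2$, problem {\rm(\ref{skt})},
{\rm(\ref{lv})} has at most one distributional solution.
\end{theorem}

The second condition in (\ref{cond}) is a strong self-diffusion condition of the type
introduced by Yagi \cite{Ya}. The first one appears to be new. It always holds when $d_1=d_2$,
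so in that case the weak solutions of \cite{CJ,CDJ} with bounded data are unique, however
strong the cross diffusion is.

We leave open the boundedness of solutions for general unbounded concave rates, and
uniqueness when (\ref{cond}) fails.

\medskip
The proofs are arranged as follows.

\noindent Section \ref{s2} gives two local estimates for $\p_ty=\Delta(\mu y)$ with measurable
$\mu$. The first localizes the $L^2$ duality estimate of \cite{Pi,LPR}. The second is a
doubling property, in the spirit of Safonov--Yuan \cite{SY} and Escauriaza \cite{Es}.

\noindent Section \ref{s3} shows that a solution which is close in mean to a constant is
H\"older continuous. The scheme is the usual one of partial regularity \cite{GS,BRZ}.
Here closeness is measured in relative terms, uniformly in the size of the constant.

\noindent Section \ref{s4} contains the $L^\infty$-estimates. At extreme densities the system
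becomes triangular in case (A), and reduces to one porous medium equation in case (B).

\noindent Section \ref{s5} excludes singular points. By concavity, a function of a Riemann
invariant of $A$ is a supersolution of a scalar equation. It must then be nearly constant at
some scale, and on its level curves the system is scalar. This use of the weak Harnack
inequality follows an idea of Caffarelli \cite{Ca}.

\noindent Section \ref{s6} proves Theorem \ref{uniq} by the classical $H^{-1}$ method. The new
point is that $A$ is monotone for a suitable \emph{non-diagonal} scalar product.

\section{Local estimates for scalar equations}\label{s2}

In Sections \ref{s2}--\ref{s5} we shift time so that $U$ is smooth up to $t=0$, and we set
$t_*=\min(1,T^*/2)$. The masses of $u$ and $v$ are conserved. We write
$Q_r=(-r^2,0]\times B_r$, $Q_r(P)=P+Q_r$, and $\avg{\cdot}{Q}$ for the mean over $Q$.

\medskip\noindent\textbf{Charts.}
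We handle the boundary by even reflection in boundary normal coordinates. This gives
$r_\Omega,C>0$ with the following property. For each $x_0\in\overline\Omega$ there is an at most
two-to-one Lipschitz map $\Psi:B_{r_\Omega}\to\overline\Omega$ such that
\[
\Psi(0)=x_0,\qquad \Omega\cap B(x_0,r/C)\subset\Psi(B_r)\subset B(x_0,Cr)\quad(r\le r_\Omega),
\]
and the pulled-back metric $g$ satisfies $g(0)=I$, $|\nabla g|\le C$ and $I/2\le g\le2I$.
If $\varphi\in C^2(\overline\Omega)$ and $\p_n\varphi=0$, then $\varphi\circ\Psi$ is $C^2$ and
$\Delta_g(\varphi\circ\Psi)=(\Delta\varphi)\circ\Psi$ a.e.

The \emph{zoom} of $U$ at the point $P=(t_0,x_0)$ and scale $r$ is $U(t_0+r^2t,\Psi(rx))$. It
solves the same system for the metric $g(r\,\cdot)$, which tends to $I$ in
$W^{1,\infty}_{\rm loc}$ as $r\to0$, uniformly in $P$. In a chart or a zoom, $\Delta$, $\nabla$
and integrals refer to the current metric.

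\medskip\noindent\textbf{Classical results.}
Let $\mu$ be measurable, with $1/\Lambda\le\mu\le\Lambda$. We use two facts
(see \cite[Chapters VI and VII]{Li}).
\begin{itemize}
\item[(DG)] A solution $y\in L^2_tH^1_x$ of $\p_ty=\dv(\mu\nabla y)$ in $Q_1$ is H\"older
continuous in $Q_r$ for $r<1$. If $y\ge0$ vanishes at some point, it vanishes at all earlier
times.
\item[(KS)] Let $y_j\ge0$ be of class $C^{1,2}$ and satisfy $\p_ty_j\ge\mu_j\Delta y_j$ in $Q_1$.
If $y_j(P_j)\to0$ for some $P_j\to(0,0)$, then $y_j\to0$ in measure in $Q_1$. This is the
Krylov--Safonov weak Harnack inequality, applied along a chain of cylinders.
\end{itemize}

\begin{lemma}\label{dual}
If $y,f\in L^2(Q_1)$ and $\p_ty=\Delta(\mu y+f)$ in $Q_1$, then
\[
\|y\|_{L^2(Q_{3/4})}\le C\big(\|y\|_{L^1(Q_1)}+\|f\|_{L^2(Q_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $3/4\le\rho<\rho'\le1$, and let $\chi$ be a cutoff between $Q_\rho$ and $Q_{\rho'}$. With
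$w=\mu y+f$,
\[
\p_t(\chi y)=\Delta(\chi w)-2\dv(w\nabla\chi)+w\Delta\chi+y\p_t\chi .
\]
Test this equation with $\psi(t)\in H^1_0(B_1)$ defined by $-\Delta\psi=\chi y$. We obtain
\[
K^2:=\sup_t\|\nabla\psi(t)\|_2^2+\|\chi y\|_2^2
\le C\|f\|_2^2+\frac{C}{(\rho'-\rho)^2}\big(\|y\|_{L^2(Q_{\rho'})}+\|f\|_2\big)\|\nabla\psi\|_{L^2(Q_1)} .
\]
Choose $s\in(1,2)$ such that $L^s(B_1)\subset H^{-1}(B_1)$. By H\"older's inequality,
\[
\|\nabla\psi\|_{L^2(Q_1)}^2\le CK^{2-s}\int_{Q_1}|\chi y|^s\le CK^s\|y\|_1^{2-s}.
\]
Young's inequality now gives, for some $k>0$,
\[
\|y\|_{L^2(Q_\rho)}\le\tfrac12\|y\|_{L^2(Q_{\rho'})}+C\|f\|_2+C(\rho'-\rho)^{-k}\|y\|_1 .
\]
The standard iteration on the radii concludes the proof.
\end{proof}

\begin{lemma}\label{doub}
Let $y>0$ be a classical solution of $\p_ty=\Delta(\mu y)$, $\p_n(\mu y)=0$, on
$[0,T^*)\times\overline\Omega$, with total mass $m_0$. In any chart, set $m(t,r)=\int_{B_r}y(t)$.
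There are $r_0,C,\gamma>0$, depending only on $\Lambda,\Omega,t_*$, such that
\[
m(t,r)\le C\,m(t',r/4),\qquad m(t,r)\ge C^{-1}r^\gamma m_0
\]
whenever $t_*\le t_0<T^*$, $r\le r_0$ and $t,t'\in[t_0-r^2,t_0]$.
\end{lemma}

\begin{proof}
\emph{Propagation of mass.} For $0<\eps\le1/2$ and $3R\le r_\Omega$, we claim that
\begin{equation}\label{bar}
m(t,\eps R)\ge c(\eps)\,m(t',2R)\qquad\text{if }\eps R^2\le t-t'\le4R^2 .
\end{equation}
Scale to $R=1$. Let $\psi(s,x)=l(s)-|x|^2$, where $l$ is affine, $l(t')=9$ and $l(t)=\eps^2$.
The function $\varphi=e^{k(s-t')}\psi_+^3$ satisfies
\[
\p_s\varphi+\mu\Delta\varphi\ge e^{k(s-t')}\psi_+\big(k\psi^2-C(\eps)\psi+c|x|^2\big).
\]
Since $|x|^2\ge\eps^2-\psi$, this is nonnegative for $k$ large. Then $\int y\varphi$ is
nondecreasing, which proves (\ref{bar}).

In particular $m(t,\rho)\ge4^{-\gamma}m(t-4\rho^2,4\rho)$ for a fixed $\gamma>0$. Repeat this
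inequality until the radius first exceeds $\eps R/4$; this takes a time less than $\eps R^2/2$.
Then apply (\ref{bar}) with $\eps/4$. The result is
\begin{equation}\label{bar2}
m(t,\rho)\ge c(\eps)(\rho/R)^\gamma m(t',2R)\qquad\text{if }\rho\le R,\quad \eps R^2\le t-t'\le4R^2,
\end{equation}
where $\gamma$ does not depend on $\eps$.

Fix $r_1>0$ small compared with $r_\Omega$ and $\sqrt{t_*}$. At each time, some ball of a given
finite cover of $\Omega$ carries a fixed share of the mass. Applying (\ref{bar}) along a chain of
small balls, and then (\ref{bar2}), we get
\begin{equation}\label{low}
m(t,r)\ge c\,r^\gamma m_0\qquad(t\ge t_*/2,\ r\le r_1).
\end{equation}

\emph{Doubling.} Let $M(R)=\max_{[t_0-R^2,t_0]}m(\cdot,R)$. Given $r\le r_1$, choose $R\in[r,r_1]$
which maximizes $R^{-\gamma}M(R)$. Then $M(2R)\le CM(R)$, by maximality if $2R\le r_1$ and by
(\ref{low}) otherwise. Let $t_1\in[t_0-R^2,t_0]$ satisfy $m(t_1,R)=M(R)$. Testing the equation
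with a spatial cutoff gives
\[
M(R)\le m(t_1-\eps R^2,2R)+C\eps M(2R).
\]
So $m(t_1-\eps R^2,2R)\ge M(R)/2$ for a fixed small $\eps$. By (\ref{bar2}) and the choice of $R$,
\[
m(t,\rho)\ge c(\rho/R)^\gamma M(R)\ge c(\rho/r)^\gamma M(r)
\qquad(\rho\le r,\ t_0-\eps r^2/2\le t\le t_0).
\]
To conclude, replace $r$ by $r\sqrt{2/\eps}$ and take $\rho=r/4$.
\end{proof}

\section{Regularity of solutions close to a constant}\label{s3}

Products and quotients of vectors are taken componentwise, and $\one=(1,1)$. Given
$c=(c_1,c_2)\in(0,\infty)^2$, we write $\hat U=(\hat u,\hat v)=U/c$. We treat two settings together.

\smallskip\noindent\emph{Setting A.} The rates are bounded and satisfy (H1), $c$ is arbitrary, and
\[
H(\hat U)=(\hat u-1-\log\hat u)+(\hat v-1-\log\hat v).
\]

\noindent\emph{Setting B.} For fixed $p\in(0,1)$, $\alpha,\beta\ge0$ and arbitrary
$\eps_1,\eps_2\in(0,1]$,
\begin{equation}\label{AB}
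A(U)=\big(u[\eps_1+\alpha u^p+v^p],\ v[\eps_2+u^p+\beta v^p]\big).
\end{equation}
Here we only consider solutions with $0<u,v\le1$, the vector $c$ lies in a fixed compact subset of
$(0,\infty)^2$, and $H(\hat U)=|\hat U-\one|^2$.

\smallskip
The constants below do not depend on $c$, $\eps_1$ or $\eps_2$.

\begin{proposition}\label{epsreg}
In either setting, there are $\eps_0,\gamma,C>0$ with the following property. Let $U$ be a positive
$C^{1,2}$ solution of $\p_tU=\Delta A(U)$ in $Q_1$, with $\|g-I\|_{W^{1,\infty}}\le\eps_0$. If
$E^2:=\avg{H(U/c)}{Q_1}\le\eps_0^2$, then
\[
\|U/c-\one\|_{C^\gamma(Q_{1/2})}+\|\nabla(U/c)\|_{L^2(Q_{1/2})}\le CE .
\]
\end{proposition}

The proof uses the following energy inequality. In Setting B, the function $h$ is the entropy of
\cite{DLM}. In Setting A, it is of logarithmic type, as in \cite{Mo,CJW}.

\begin{lemma}\label{energy}
Let $D=|\nabla\log u|^2+|\nabla\log v|^2$ in Setting A, and let $D$ be $u^pv^p$ times this
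quantity in Setting B. There is a function $h(U)$ with $C^{-1}H(\hat U)\le h(U)\le CH(\hat U)$ such
that, for every cutoff $\chi(x)$,
\begin{equation}\label{en}
\frac d{dt}\int\chi^2h(U)+\frac1C\int\chi^2D\le C\int|\nabla\chi|^2|\hat U-\one|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We take $h=\phi(u)+\psi(v)$, where $\phi,\phi'$ vanish at $c_1$ and $\psi,\psi'$ vanish at $c_2$. Then
$\p_th=\dv F-\mathcal D$, with
\[
F=\phi'\nabla A_1+\psi'\nabla A_2,\qquad
\mathcal D=\phi''\nabla u\cdot\nabla A_1+\psi''\nabla v\cdot\nabla A_2 .
\]
It suffices to have $\mathcal D\ge D/C$ and $|F|^2\le C|\hat U-\one|^2\mathcal D$. Put
$\mathsf p=\nabla\log u$ and $\mathsf q=\nabla\log v$.

In Setting A, choose $\phi''=b(u)/u^2$ and $\psi''=a(v)/v^2$. The self-diffusion terms are
nonnegative, so
\[
\mathcal D\ge ab\Big[|\mathsf p|^2+|\mathsf q|^2+\Big(\frac{va'}a+\frac{ub'}b\Big)\mathsf p\cdot\mathsf q\Big].
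\]
By concavity $0\le va'/a\le1-a(0)/\sup a$, and similarly for $b$. Hence $\mathcal D\ge D/C$. Also
$|u\phi'|\le C|\hat u-1|$ and $|\nabla A_1|\le Cu(|\mathsf p|+|\mathsf q|)$, and symmetrically for $v$.
This bounds $F$.

In Setting B, choose $\phi''=u^{p-2}$ and $\psi''=v^{p-2}$. Let
\[
\mu_1=u^p[\eps_1+(1+p)\alpha u^p+v^p],\qquad \mu_2=v^p[\eps_2+u^p+(1+p)\beta v^p],
\]
so that $u^pv^p\le\mu_i\le C$. Then
\[
\mathcal D=\mu_1|\mathsf p|^2+\mu_2|\mathsf q|^2+2pu^pv^p\,\mathsf p\cdot\mathsf q
\ge(1-p)\big(\mu_1|\mathsf p|^2+\mu_2|\mathsf q|^2\big).
\]
Since $|u\phi'|=u^p|\hat u^{1-p}-1|/(1-p)$, we get
$|\phi'\nabla A_1|\le C|\hat u-1|(\mu_1|\mathsf p|+\mu_2|\mathsf q|)$, and symmetrically for $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{epsreg}]
\emph{Step 1: integral bounds.} Let $\omega=\min(|\hat U-\one|,1/2)$, so that $\omega^2\le CH(\hat U)$.
For $E\le1$ we claim that, on $Q_{1/2}$,
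\begin{equation}\label{st1}
\|\hat U-\one\|_{L^2}+\|H(\hat U)\|_{L^2}+\|\omega\|_{L^\infty_tL^2_x}
+\|1_{\{\omega<1/2\}}\nabla\hat U\|_{L^2}\le CE .
\end{equation}
In Setting B this follows directly from (\ref{en}) with a cutoff in time.

In Setting A, the function $y=\hat u-1$ satisfies $\|y\|_{L^1(Q_1)}\le CE$ and
$\p_ty=\Delta(\mu y+f)$, where
\[
\mu=a(v)+\frac{u\sigma(u)-c_1\sigma(c_1)}{u-c_1},\qquad f=a(v)-a(c_2).
\]
By concavity, $a(0)\le\mu\le C$ and $|f|\le a(c_2)|\hat v-1|$. As $f$ is also bounded, $|f|\le C\omega$.
Lemma \ref{dual}, applied to both components, gives $\|\hat U-\one\|_{L^2(Q_{3/4})}\le CE$. By (\ref{en}),
\[
\sup_{-1/4<t\le0}\int_{B_{1/2}}H(\hat U)+\int_{Q_{1/2}}|\nabla\log\hat U|^2\le CE^2 .
\]
The first term bounds $\|\log\hat U(t)\|_{L^1(B_{1/2})}$ by $CE$. Poincar\'e's inequality then gives
$\|\log\hat U\|_{L^2(Q_{1/2})}\le CE$, and (\ref{st1}) follows.

In both settings, the parabolic Sobolev inequality yields $\|\omega\|_{L^{2+4/N}(Q_{1/2})}\le CE$.
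Hence the set $S=Q_{1/2}\cap\{\omega\ge1/4\}$ has measure at most $CE^{2+4/N}$, and by (\ref{st1})
\begin{equation}\label{tail}
\int_S\big(1+|\hat U|+H(\hat U)\big)\le CE^{2+2/N}.
\end{equation}

\emph{Step 2: decay.} We claim that there are $\theta\in(0,1/4)$ and $C$ such that, if $\eps_0$ is small,
some $c'$ satisfies
\begin{equation}\label{decay}
|c'/c-\one|\le CE,\qquad\avg{H(U/c')}{Q_\theta}\le E^2/4 .
\end{equation}
Consider any sequence $(U_j,c_j,g_j)$ with $0<E_j\to0$ and $g_j\to I$. It suffices to prove
(\ref{decay}) along a subsequence, with $\theta$ and $C$ independent of the sequence.

Put $V_j=(\hat U_j-\one)/E_j$ and $\hat A_j(\hat U)=A(c_j\hat U)/c_j$. By concavity of the rates,
$|\hat A_j(\hat U_j)-\hat A_j(\one)|\le C|\hat U_j-\one|$. The maps $\hat A_j$ are also precompact in
$C^1_{\rm loc}((0,\infty)^2)$. This is clear in Setting B. In Setting A, it holds because a dilated rate
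such as $a(k\,\cdot)$ tends to a constant in $C^1_{\rm loc}$ when $k\to0$ or $k\to\infty$.

Let $Z_j=\zeta(\hat U_j)V_j$, where the smooth cutoff $\zeta$ equals $1$ for $\omega\le1/4$ and is
supported in $\{\omega<1/2\}$. By Step 1, the following hold on $Q_{1/2}$: $Z_j$ is bounded in
$L^2_tH^1_x\cap L^{2+4/N}$, $V_j-Z_j\to0$ in $L^1$, and $\p_tV_j$ is the Laplacian of a bounded
sequence in $L^2$. By the Aubin--Lions--Simon criterion, a subsequence satisfies $V_j\to V$ in
$L^1(Q_{1/3})$ and $Z_j\to V$ in $L^2(Q_{1/3})$. Linearizing $\hat A_j$ off $S$ and using (\ref{tail})
on $S$, we find
\[
\p_tV=\mathsf M\Delta V,\qquad \mathsf M=\lim D\hat A_j(\one).
\]
The entries of $\mathsf M$ lie in $[0,C]$ and $\det\mathsf M\ge1/C$. So its eigenvalues are real and
bounded between fixed positive constants. In a suitable orthonormal basis $\mathsf M$ is triangular.
Interior estimates for two successive heat equations then give $|V|+|\nabla V|+|\p_tV|\le C$ in $Q_{1/4}$.

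Take $c_j'=c_j(\one+E_jV(0,0))$. Off $S$ we have $H(U_j/c_j')\le CE_j^2|Z_j-V(0,0)|^2$. Together with
(\ref{tail}), this gives $\avg{H(U_j/c_j')}{Q_\theta}\le(C\theta^2+o(1))E_j^2$. A small $\theta$ proves
(\ref{decay}).

\emph{Step 3: iteration.} Decrease $\eps_0$ and iterate (\ref{decay}) from $Q_{1/2}(P)$, for each
$P\in Q_{1/2}$. The condition on the metric is preserved by rescaling. The successive centers form a
Cauchy sequence and stay within a factor $1+CE$ of $c$. We obtain
$\avg{|\hat U-\hat U(P)|}{Q_r(P)}\le CEr^\gamma$ and $|\hat U(P)-\one|\le CE$. Campanato's criterion gives
the H\"older bound. Then $\omega<1/2$ on $Q_{1/2}$, and (\ref{st1}) gives the gradient bound.
\end{proof}

\section{$L^\infty$-estimates}\label{s4}

\subsection{Bounded rates}

\begin{proposition}\label{bounded}
Assume {\rm(H1)} and that the rates are bounded. Then $U$ stays in a compact subset of $(0,\infty)^2$ on
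$[0,T^*)\times\overline\Omega$.
\end{proposition}

\begin{proof}
Let $L(U)=|\log u|+|\log v|$. Suppose that $L(U(P_j))\to\infty$, where $P_j=(t_j,x_j)$. Then $t_j\ge t_*$
for large $j$. Let $c_j(r)$ be the mean over $Q_1$ of the zoom of $U$ at $P_j$ and scale $r$. It is
continuous in $r$ and tends to $U(P_j)$ as $r\to0$. By Lemma \ref{doub} and conservation of mass,
$L(c_j(r))\le C(1+|\log r|)$ for $r\le r_0$. So there are $r_j\to0$ such that $c_j=c_j(r_j)$ satisfies
\[
L(c_j)=\tfrac12L(U(P_j)).
\]
Let $\hat U_j$ be the zoom of $U/c_j$ at $P_j$ and scale $r_j$. We will show that $\hat U_j(0,0)$ stays in a
compact subset of $(0,\infty)^2$ along a subsequence. This contradicts the choice of $c_j$.

\emph{Step 1: compactness.} We omit the index $j$. By Lemma \ref{doub}, each component of $\hat U$ has,
at every time in $[-1,0]$, mass at most $C$ in $B_1$ and at least $1/C$ in $B_{1/4}$. By Lemma \ref{dual},
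\[
k(t):=1+\int_{B_{3/4}}|\hat U(t)|^2\quad\text{satisfies}\quad\int_{-9/16}^0k\le C .
\]
By the Cauchy--Schwarz inequality, there is a fixed $\kappa>0$ such that
$|B_{1/4}\cap\{\hat u(t)\ge\kappa\}|\ge1/(Ck(t))$, and likewise for $\hat v$.

Let $\chi$ be a radial nonincreasing cutoff between $B_{1/2}$ and $B_{3/4}$. Apply the Poincar\'e inequality
with weight $\chi^2$ \cite[Lemma 3]{Mo} to $\log^+(\kappa/\hat u)$ and $\log^+(\kappa/\hat v)$, which vanish
on the sets above. Since $H(\hat U)\le C(1+|\hat U|)+\log^+(\kappa/\hat u)+\log^+(\kappa/\hat v)$, we get
\[
\int\chi^2h\le C_1+C\Big(k\int\chi^2D\Big)^{1/2}.
\]
By (\ref{en}), for a suitable $C_2$, the function
$F(t)=\int\chi^2h-C_1-C_2\int_{-9/16}^tk$ therefore satisfies $F'\le-F_+^2/(Ck)$. For $t\ge-1/4$, this
inequality and Jensen's inequality give
\[
F(t)\le C\Big(\int_{-9/16}^t k^{-1}\Big)^{-1}\le C .
\]
Using (\ref{en}) again, we see that $\log\hat U_j$ is bounded in $L^2_tH^1_x(Q_{1/2})$.

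Thus $\nabla\hat U_j$ is bounded in $L^1(Q_{1/2})$, while $\p_t\hat U_j$ is the Laplacian of a bounded
sequence in $L^2$. Along a subsequence, $\hat U_j\to\hat U$ in $L^1(Q_{1/2})$ and a.e., with $\hat U\in L^2$
and $\log\hat U\in L^2_tH^1_x$. Since $\hat U_j$ and $\log\hat U_j$ are bounded in $L^2$,
\begin{equation}\label{Hconv}
H(\hat U_j/c')\to H(\hat U/c')\quad\text{in }L^1(Q_{1/2}),\qquad\text{for every }c'\in(0,\infty)^2 .
\end{equation}

\emph{Step 2: the limit is triangular.} Since $L(c_j)\to\infty$, we may assume by symmetry that $c_{j,1}$
tends to $0$ or to $\infty$. Then $b(c_{j,1}\cdot)$ and $\sigma(c_{j,1}\cdot)$ tend to constants $b_*>0$ and
$\sigma_*\ge0$. We may also assume that $a(c_{j,2}\cdot)\to a_*$ and $\tau(c_{j,2}\cdot)\to\tau_*$. These
limits are constants or dilations of $a$ and $\tau$. Hence
\[
\p_t\hat v=\Delta\Phi(\hat v),\qquad\p_t\hat u=\Delta\big[(a_*(\hat v)+\sigma_*)\hat u\big],
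\qquad\Phi(s)=s(b_*+\tau_*(s)),
\]
with $b(0)\le\Phi'\le C$.

The spatial difference quotients of $\hat v$ are bounded in $L^1$, and they solve equations covered by
Lemma \ref{dual} with $f=0$. So $\nabla\hat v\in L^2(Q_{1/4})$. By (DG), $\hat v$ is H\"older continuous and
positive in $Q_{1/8}$, hence smooth there by Schauder theory. The equation for $\hat u$ is then linear with
smooth coefficients, so $\hat u$ is also smooth and positive.

Take $c'=\hat U(0,0)$, and take $\rho$ so small that $\avg{H(\hat U/c')}{Q_\rho}$ is much smaller than
$\eps_0^2$. By (\ref{Hconv}), Proposition \ref{epsreg} applies for large $j$ at scale $\rho r_j$, with center
$c_jc'$. It gives $|\hat U_j(0,0)/c'-\one|\le1/2$, as required.
\end{proof}

\subsection{Power rates}

In case (B), multiplying $u$ and $v$ by constants reduces the flux to (\ref{AB}) with $\eps_i=d_i$,
$\alpha=d_{11}/d_{21}$ and $\beta=d_{22}/d_{12}$. In the time variable $M^pt$, the function $U/M$ then solves
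the system with flux (\ref{AB}) and $\eps_i=d_iM^{-p}$.

\begin{proposition}\label{power}
In case {\rm(B)}, $U$ is bounded on $[0,T^*)\times\Omega$.
\end{proposition}

We need two lemmas. The first is a form of the computation of Chueh, Conley and Smoller \cite{CCS}. Invariant
regions were used for (\ref{skt}) with $p=1$ in \cite{Ku}, and the curvature of the characteristic curves also
appears in the construction of entropies in \cite{CJZ}.

\begin{lemma}\label{riem}
Let $\{\lambda,\lambda'\}=\{\lambda_-,\lambda_+\}$, and let $e$ be a right eigenvector of $DA$ for $\lambda'$.
Let $R$ be smooth near a compact set $K\subset(0,\infty)^2$, with $DR\cdot e=0$. Suppose that
\begin{equation}\label{curv}
(\lambda-\lambda')\,DR\cdot D^2A(e,e)<0\quad\text{on }K .
\end{equation}
Then, for $k$ large, $y=-\exp(-kR(U))$ satisfies $\p_ty\ge\lambda(U)\Delta y$ wherever $U\in K$.
\end{lemma}

\begin{proof}
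Since $DR\cdot e=0$, we have $DR\,DA=\lambda\,DR$. Therefore, in Euclidean coordinates,
\[
\p_tR-\lambda\Delta R=\sum_iq(\p_iU,\p_iU),\qquad q=DR\cdot D^2A-\lambda D^2R .
\]
Differentiate $DR\,DA=\lambda\,DR$ in the direction $e$ and apply the result to $e$. This gives
$(\lambda-\lambda')D^2R(e,e)=DR\cdot D^2A(e,e)$. Hence $q(e,e)=-\lambda'D^2R(e,e)>0$. As $e$ spans the kernel of
$DR$, the form $q+k\lambda\,DR\otimes DR$ is positive on $K$ for large $k$. This is the claimed inequality.
\end{proof}

\begin{lemma}\label{ray}
Let $\ell=[(1-\beta)/(1-\alpha)]^{1/p}$. Suppose that $T_j<T^*$ and
$M_j:=\max_{[0,T_j]\times\overline\Omega}(u+v)\to\infty$. Then
$\max_{[0,T_j]\times\overline\Omega}|u-\ell v|=o(M_j)$.
\end{lemma}

\begin{proof}
We work with $U/M_j$ and the flux (\ref{AB}). Put
\[
X=u^p,\quad Y=v^p,\quad\theta=1-p,\quad k_1=1-(1+p)\alpha,\quad k_2=1-(1+p)\beta,\quad\eps=\eps_1-\eps_2 .
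\]
By assumption $k_1,k_2\in(0,1]$. The eigenvector for $\lambda_+$ is $e=(u\xi,v)$, where $\xi$ is the positive
root of
\begin{equation}\label{xi}
pX\xi^2+(k_1X-k_2Y-\eps)\xi-pY=0 .
\end{equation}
Its integral curves solve $dX/dY=X\xi/Y$. The function $\xi/Y$ is smooth and positive up to $Y=0$ when
$k_1X>\eps$. Differentiating (\ref{AB}) twice, we find
\[
\det\big(e,D^2A(e,e)\big)=p\,uv\,Y\,\mathcal K,\qquad
\mathcal K=\frac{X\xi^2}{Y}(1+k_1-\theta\xi)-(1+k_2)\xi+\theta .
\]

Suppose first that $\eps=0$. Then (\ref{xi}) reads $Y/X=\xi(p\xi+k_1)/(k_2\xi+p)$. This function of $\xi$ is
increasing, and it equals $\ell^{-p}$ at $\xi=1$. Substituting it into $\mathcal K$ gives
\[
\mathcal K=\frac{1-\xi}{p\xi+k_1}\Big[\theta k_1+(1-\theta^2-k_1k_2)\xi+\theta k_2\xi^2\Big].
\]
The bracket is positive at $\xi=0$, and it is at least $\xi[1-(\theta-\sqrt{k_1k_2})^2]>0$ for $\xi>0$.
So $\mathcal K>0$ for $0\le\xi<1$.

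Let $u=\Gamma(v)$ be the integral curve issued from $(1,0)$. Along it, $d\log(Y/X)/d\log Y=1-\xi$, which is an
autonomous equation for $Y/X$. Hence $\Gamma$ is defined for all $v\ge0$, we have $\xi<1$ along it, and
$\Gamma(v)/v\to\ell$ as $v\to\infty$. By homogeneity, the curve issued from $(\eta,0)$ is
$u=\eta\Gamma(v/\eta)$. It tends to $\ell v$ uniformly on $[0,2]$ as $\eta\to0$.

Now fix $\eta>0$. For large $j$, $\eps$ is small. The integral curve $u=\Gamma_j(v)$ issued from $(\eta,0)$ is
then increasing on $[0,2]$ and satisfies $\mathcal K>0$. It converges uniformly to $\eta\Gamma(v/\eta)$.

We claim that $U/M_j$ stays in $\{u<\Gamma_j(v)\}$ up to time $T_j$. This is true initially, since
$U^0/M_j\to0$. Suppose there is a first contact. Near the contact state, take a smooth first integral $R$ of $e$
which vanishes on the curve and such that $DR$ is a positive multiple of $(-e_2,e_1)$. Since $\mathcal K>0$,
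(\ref{curv}) holds with $\lambda=\lambda_-$. Near the contact point, $R(U/M_j)$ is positive at earlier times, and
it vanishes at that point. By Lemma \ref{riem}, this contradicts the strong maximum principle, or Hopf's lemma
if the point is on $\p\Omega$.

Since $\eta$ is arbitrary, $u\le\ell v+o(M_j)$. Exchanging the two species gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Otherwise, take $T_j$ and $M_j$ as in Lemma \ref{ray}, with the maximum attained at $(t_j,x_j)$. The times $t_j$
stay away from $0$. For $r>0$ consider, in the chart at $x_j$,
\[
U_j(t,x)=M_j^{-1}U\big(t_j+r^2M_j^{-p}t,\Psi(rx)\big),\qquad s_j=u_j+v_j\le1,\qquad s_j(0,0)=1 .
\]
Fix a small $\eta>0$. For fixed $j$, the mean $\avg{1-s_j}{Q_1}$ tends to $0$ as $r\to0$. By conservation of mass it
is at least $1-CM_j^{-1}r^{-N}$. So we can choose $r=r_j\to0$ such that
\begin{equation}\label{eta}
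\avg{1-s_j}{Q_1}=\eta .
\end{equation}
Let $c=(\ell,1)/(1+\ell)$. By Lemma \ref{ray}, $U_j-s_jc\to0$ uniformly. Adding the two equations, we get
\begin{equation}\label{pme}
\p_ts_j=\Delta(\kappa s_j^{1+p}+\rho_j),\qquad\|\rho_j\|_\infty\to0,
\end{equation}
for a constant $\kappa>0$.

By (\ref{eta}), $\avg{|U_j/c-\one|^2}{Q_1}\le C\eta$ for large $j$. So Proposition \ref{epsreg} applies in Setting B
if $\eta$ is small. A subsequence of $s_j$ converges uniformly in $Q_{1/2}$, and weakly in $L^2_tH^1_x$, to a solution
of $\p_ts=\kappa\Delta s^{1+p}$ with $1/2\le s\le1=s(0,0)$. By (DG), $s\equiv1$ in $Q_{1/2}$.

By (\ref{pme}), the function $y_j=1-s_j\ge0$ solves
\[
\p_ty_j=\Delta(\mu_jy_j-\rho_j),\qquad
\mu_j=\kappa\,\frac{1-s_j^{1+p}}{1-s_j}\in[\kappa,(1+p)\kappa].
\]
Testing with the function $\varphi$ used for (\ref{bar}) gives, for each $t\in(-1,0)$,
\[
\int_{B_1}y_j(t)\le C(t)\Big(\int_{B_{1/2}}y_j(0)+\|\rho_j\|_\infty\Big)\longrightarrow0 .
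\]
By dominated convergence, this contradicts (\ref{eta}).
\end{proof}

\section{Proof of global existence in Theorem \ref{main}}\label{s5}

\begin{proposition}\label{holder}
Assume {\rm(H1)} and {\rm(H2)}, and that $U$ takes its values in a square $K=[1/k,k]^2$. Then $U$ is uniformly
H\"older continuous on $[t_*,T^*)\times\overline\Omega$.
\end{proposition}

\begin{proof}
Multiply the derivatives of the rates by a nonincreasing cutoff equal to $1$ on $[0,2k]$. This makes the rates
bounded, preserves (H1), and changes nothing near $K$. So we may use Setting A.

\emph{Step 1: a supersolution.} The eigenvector for $\lambda_-$ has the form $e=(1,-\nu)$, with $\nu>0$ smooth near
$K$. Extend $\nu$ to a smooth, positive, bounded function on $\R^2$. Let $R(U)$ be the ordinate at $u=0$ of the
integral curve of $e$ through $U$. Then $DR$ is a positive multiple of $(\nu,1)$. By (H1) and (H2),
\[
(\nu,1)\cdot D^2A(e,e)=vb''+\nu\big[(u\sigma)''-2b'\big]+\nu^2\big[(v\tau)''-2a'\big]+\nu^3ua''<0
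\quad\text{on }K .
\]
Lemma \ref{riem} provides a bounded function $y$, strictly increasing in $R(U)$, such that
$\p_ty\ge\lambda_+(U)\Delta y$ and $\p_ny=0$.

\emph{Step 2: a good scale.} Let $r_1$ be so small that the metric of every zoom at scale $r\le r_1$ satisfies the
condition of Proposition \ref{epsreg}. We claim that there is $r_*>0$ such that, at every point $P$ with time in
$[t_*,T^*)$, some zoom at a scale $r\in[r_*,r_1]$ satisfies $\avg{H(U/c)}{Q_1}\le\eps_0^2$ for some $c\in K$.

Otherwise, there are points $P_j$ at which this fails for every $r\in[j^{-j-1},r_1]$. In the chart at $P_j$, the
minimum of $y$ over $\overline{Q_r}$ is bounded and monotone in $r$. So, for some $i\in\{1,\dots,j\}$, its values at
$r_j=j^{-i}$ and at $r_j/j$ differ by at most $C/j$. Let $U_j$ and $y_j$ be the zooms at $P_j$ and scale $r_j$. By (KS),
\[
y_j-\min_{\overline{Q_1}}y_j\to0\quad\text{in measure in }Q_1 .
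\]
By (\ref{en}), $\nabla U_j$ is bounded in $L^2(Q_{1/2})$. By the Aubin--Lions lemma, a subsequence converges in
$L^2(Q_{1/2})$ to a solution $\bar U\in L^2_tH^1_x$, and $R(\bar U)$ is constant.

A level set of $R$ in $K$ is a point or a decreasing arc tangent to $e$. We parametrize it smoothly by $z=v-u$.
Along it, $dA=\lambda_-\,dU$. Subtracting the two equations, we see that $\bar z=\bar v-\bar u$ solves
\[
\p_t\bar z=\dv\big(\lambda_-(\bar U)\nabla\bar z\big).
\]
By (DG), $\bar z$ is continuous in $Q_{1/4}$, and so is $\bar U$. Take $c=\bar U(0,0)$ and a small fixed $\rho$. Then
$\avg{H(U_j/c)}{Q_\rho}\le\eps_0^2$ for large $j$. Since $\rho r_j\in[j^{-j-1},r_1]$, this is a contradiction.

Proposition \ref{epsreg} now gives a uniform H\"older bound in a backward cylinder of radius $r_*/2$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is given by Propositions \ref{bounded} and \ref{power}.

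For (i), let $U$ be bounded. Truncate the rates above $\sup|U|$, as in the previous proof. By Proposition
\ref{bounded}, $U$ stays in a compact subset of $(0,\infty)^2$. By Proposition \ref{holder}, it is uniformly H\"older
continuous. The function $W=A(U)$ solves
\[
\p_tW=DA(U)\Delta W,\qquad\p_nW=0 .
\]
The matrix $DA(U)$ is uniformly continuous, and its eigenvalues are positive and uniformly separated. After freezing
and diagonalizing it, we are left with two heat equations with Neumann conditions. The usual $W^{2,1}_s$ estimates
therefore hold for every $s<\infty$, uniformly on time intervals of fixed length. Taking $s>N+2$ shows that $\nabla W$,
and hence $\nabla U$, is bounded on $[t_*,T^*)\times\Omega$. By Amann's criterion, $T^*=\infty$.

Finally, use (\ref{en}) on $\Omega$, with $\chi=1$ and $c$ equal to the mean of $U^0$. By Poincar\'e's inequality,
$\frac d{dt}\int h\le-C^{-1}\int h$. So $U(t)\to c$ exponentially in $L^2$. Interpolation with the gradient bound gives
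exponential convergence in $L^\infty$.
\end{proof}

\begin{remark}
One aim of \cite{BLMP,LPR} was to produce segregation by motion alone. Theorem \ref{main} shows that, in cases (A) and
(B), the unrelaxed system produces neither singularities nor lasting patterns.
\end{remark}

\section{Proof of uniqueness in Theorem \ref{uniq}}\label{s6}

Multiplying $u$ and $v$ by constants, we may assume that
\[
A(U)=\big(u[d_1+\alpha u+v],\ v[d_2+u+\beta v]\big),\qquad\alpha=d_{11}/d_{21},\quad\beta=d_{22}/d_{12}.
\]
The reaction terms keep the form (\ref{lv}).

\begin{lemma}\label{mono}
Under {\rm(\ref{cond})}, there are a constant symmetric positive definite matrix $G$ and $\kappa>0$ such that, for all
$U,\tilde U\in[0,\infty)^2$,
\[
G(U-\tilde U)\cdot\big(A(U)-A(\tilde U)\big)\ge\kappa\,(1+|U|+|\tilde U|)\,|U-\tilde U|^2 .
\]
\end{lemma}

\begin{proof}
As $A$ is quadratic, $A(U)-A(\tilde U)=DA\big(\frac{U+\tilde U}2\big)(U-\tilde U)$. Here $DA(U)=M_0+uM_1+vM_2$, with
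\[
M_0=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},\qquad
M_1=\begin{pmatrix}2\alpha&1\\0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0\\1&2\beta\end{pmatrix}.
\]
It suffices that each $GM_i$ have a positive definite symmetric part. Under the first condition in (\ref{cond}), take
\[
G=\begin{pmatrix}1+2\alpha&-1\\-1&1+2\beta\end{pmatrix}.
\]
Then
\[
GM_1=\begin{pmatrix}2\alpha(1+2\alpha)&2\alpha\\-2\alpha&2\beta\end{pmatrix},\qquad
GM_2=\begin{pmatrix}2\alpha&-2\beta\\2\beta&2\beta(1+2\beta)\end{pmatrix}.
\]
Both symmetric parts are diagonal and positive, for all $\alpha,\beta>0$. The positivity of the symmetric part of $GM_0$
is exactly the first condition in (\ref{cond}). Under the second condition, take $G=\operatorname{diag}(k,1)$ with
$1/(8\beta)<k<8\alpha$.
\end{proof}

The next lemma combines the duality estimate of \cite{Pi} with the idea, from \cite{LPR}, of bounding the time integral
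of the flux in $L^\infty$.

\begin{lemma}\label{hardy}
Let $U$ be a distributional solution with $U^0\in L^\infty$, and let $s=u+v$. Then $s\in L^3(\Omega_T)$, and there is $C$
such that, for a.e.\ $t$,
\[
\int_\Omega s(t)\varphi^2\le C\|\varphi\|_{H^1(\Omega)}^2\qquad\text{for all }\varphi\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
Let $w=A_1(U)+A_2(U)$. Then $w\in L^1(\Omega_T)$ and $w\ge s^2/C$. Let $K=\max(r_1,r_2,0)$ and $M=\|u^0+v^0\|_\infty$.
We regularize with the Neumann heat semigroup:
\[
s_\eps=e^{-Kt}e^{\eps\Delta}s,\qquad w_\eps=e^{-Kt}e^{\eps\Delta}w,\qquad V_\eps(t)=\int_0^tw_\eps .
\]
Since $f_1+f_2\le Ks$, the equations give
\begin{equation}\label{V}
0\le s_\eps\le M+\Delta V_\eps,\qquad\p_nV_\eps=0 .
\end{equation}
Multiply by $w_\eps=\p_tV_\eps\ge0$ and integrate. We get $\int_{\Omega_T}s_\eps w_\eps\le M\|w\|_1$. By Fatou's lemma,
$s\in L^3(\Omega_T)$.

Next, $V_\eps\ge0$, $-\Delta V_\eps\le M$ and $\|V_\eps(t)\|_1\le\|w\|_1$. The elliptic bound
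$\|V_\eps\|_\infty\le C(M+\|V_\eps\|_1)$ for such functions \cite[Lemma 3.2]{LPR} shows that $V_\eps\le C$. Let $\varphi$
be smooth. Multiplying $0\le M+\Delta V_\eps$ by $V_\eps\varphi^2$ gives
$\int\varphi^2|\nabla V_\eps|^2\le C\|\varphi\|_{H^1}^2$. Hence, by (\ref{V}),
\[
\int s_\eps\varphi^2\le M\int\varphi^2-2\int\varphi\,\nabla\varphi\cdot\nabla V_\eps\le C\|\varphi\|_{H^1}^2 .
\]
Let $\eps\to0$, and extend the inequality to $H^1$ by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $U$ and $\tilde U$ be two distributional solutions with the same data. Set
\[
Z=U-\tilde U,\qquad\delta A=A(U)-A(\tilde U),\qquad\delta f=f(U)-f(\tilde U),\qquad\varpi=1+|U|+|\tilde U| .
\]
Then $|\delta A|+|\delta f|\le C\varpi|Z|$. Let $Y=(I-\Delta)^{-1}Z$, with Neumann conditions. The quantity
$\mathcal E(t)=\frac12\int_\Omega GY\cdot Z$ is equivalent to $\|Y(t)\|_{H^1}^2$. For a.e.\ $t$,
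\[
\mathcal E(t)+\int_{\Omega_t}GZ\cdot\delta A=\int_{\Omega_t}GY\cdot(\delta A+\delta f).
\]
Indeed, this identity holds once $e^{\eps\Delta}$ is applied to $Z$, $\delta A$ and $\delta f$. We can let $\eps\to0$
because, by Lemma \ref{hardy}, $Z,Y\in L^3$ and $\delta A,\delta f\in L^{3/2}$.

By Lemma \ref{mono}, Young's inequality and Lemma \ref{hardy},
\[
\mathcal E(t)\le\int_{\Omega_t}\varpi\big(C|Y||Z|-\kappa|Z|^2\big)\le C\int_{\Omega_t}\varpi|Y|^2\le C\int_0^t\mathcal E .
\]
Gronwall's lemma gives $\mathcal E\equiv0$, so $U=\tilde U$.
\end{proof}

\end{document}
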